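\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\R^d}
\newcommand{\M}[1]{\mathcal{M}^{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\flone}{\mathcal{F}L^1}
\newcommand{\wam}{W(\mathcal{F}L^1,\ell^\infty)}
\newcommand{\nm}[2]{\|#1\|_{#2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}_{\{|y|\le 1\}}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{deft}{Definition}

\begin{document}

\title[Unimodular multipliers via L\'evy's formula]
{Unimodular Fourier multipliers for modulation spaces via L\'evy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B15; Secondary 42B35}
\keywords{Fourier multiplier, modulation space, L\'evy--Khintchine formula,
Schr\"odinger equation, wave equation}

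\begin{abstract}
We give a short proof of the theorem of B\'enyi, Gr\"ochenig, Okoudjou and Rogers that
$e^{i|\xi|^\alpha}$, $0\le\alpha\le2$, is a bounded Fourier multiplier on every modulation space
$\M{p,q}(\rd)$, $1\le p,q\le\infty$. A single integral formula writes $|\xi|^\alpha$, on any unit
ball, as an affine function plus the Fourier transform of a function of uniformly bounded
$L^1$-norm. The theorem follows by exponentiation. The origin needs no separate treatment, and no
derivative of the phase is estimated.
\end{abstract}

\maketitle

\section{Introduction and Motivation}

A bounded function $\sigma$ on $\rd$ determines the Fourier multiplier
$$
H_\sigma f(x)=\int_{\rd}\sigma(\xi)\,\hat f(\xi)\,e^{2\pi i x\cdot\xi}\,d\xi .
$$
We are concerned with the symbols $e^{it|\xi|^\alpha}$, which describe the propagation of waves for
$\alpha=1$ and of a free quantum particle for $\alpha=2$. These operators are unitary on $L^2$, but
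in general they do not preserve the other Lebesgue spaces \cite{Ho60}. They behave much better on
Feichtinger's modulation spaces $\M{p,q}$ \cite{Fei83}, which measure a distribution by a mixed
$L^{p,q}$-norm of its short-time Fourier transform. The basic result is due to B\'enyi, Gr\"ochenig,
Okoudjou and Rogers \cite[Theorem 1]{BGOR}; the case $\alpha=2$ was also obtained in \cite{WZG}. We
state it with a time parameter.

\begin{thm}\label{main}
Let $d\ge1$, $\alpha\in[0,2]$ and $t\in\R$. The Fourier multiplier with symbol
$\sigma_t(\xi)=e^{it|\xi|^\alpha}$ is bounded on $\M{p,q}(\rd)$ for all $1\le p,q\le\infty$.
\end{thm}

The proof in \cite{BGOR} cuts the symbol in two. Near the origin it uses a power series, a dyadic
decomposition, and bounds for $d+1$ derivatives of each power of the phase. Away from the origin it
subtracts the linear Taylor polynomial of the phase and integrates by parts
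$2\lfloor d/2\rfloor+2$ times. Miyachi, Nicola, Rivetti, Tabacco and Tomita \cite{MNRTT} found the
sharp loss of derivatives that occurs for $\alpha>2$.

The simplest earlier route that we know is that of Nicola, Primo and Tabacco \cite{NPT}, which builds
on work of Concetti and Toft \cite{CT} and was developed further in \cite{ZG}. There the Taylor
remainder is exponentiated in a Banach algebra. This handles $C^2$ phases whose second derivatives
belong to the amalgam space $\wam$ and, as noted in \cite{NPT}, their perturbations by elements of
that space. To reach $|\xi|^\alpha$, however, one still cuts the phase in two. One must show that the
singular piece lies in $\flone$, bound the derivatives of the smooth piece up to an order depending
on $d$, and pass from those bounds to $\wam$ by an embedding theorem. The general result itself
rests on product and dilation estimates for amalgam spaces.

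Our purpose is to remove these steps. For $0<\alpha<2$ we start from the classical
L\'evy--Khintchine representation (see \cite{Sato})
\begin{equation}\label{levy}
|\xi|^\alpha=\int_{\rd}\bigl(1-\cos 2\pi y\cdot\xi\bigr)\,d\nu(y),
\qquad d\nu(y)=c_{d,\alpha}\,\frac{dy}{|y|^{d+\alpha}} .
\end{equation}
In this formula, shifting $\xi$ by $\omega$ only multiplies each exponential by a number of modulus
one. Hence an estimate made by taking absolute values under the integral holds at all frequencies at
once, and the singularity at the origin and the oscillation at infinity are covered by the same
computation. The only estimate needed is Taylor's formula of order two for one fixed Schwartz
function, in any dimension.

Several ideas are borrowed. The reduction to a uniform local condition on the symbol comes from
\cite{FN,BGOR}, the removal of an affine part of the phase from \cite{BGOR}, and the exponentiation
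of the remainder from \cite{CT,NPT}. The first-order correction in \eqref{R} below is the usual one
in the generator of a L\'evy process. Our contribution is the use of \eqref{levy} to produce the
affine part and the remainder explicitly (Lemma~\ref{phase}), which we have not seen in the
literature on this problem. No multiplier theorem is quoted.

Section 2 fixes the notation. Section 3 proves the local criterion for boundedness, and Section 4
proves Theorem~\ref{main} and two complements. In Section 5 we recover the consequences for the
Schr\"odinger and wave equations.

\section{The Short-Time Fourier Transform and Modulation Spaces}

\subsection{General notation}
We write $T_xf(s)=f(s-x)$, $M_\omega f(s)=e^{2\pi i\omega\cdot s}f(s)$ and
$\hat f(\xi)=\int f(s)e^{-2\pi i s\cdot\xi}\,ds$. The pairing $\ip{\cdot}{\cdot}$ extends the inner
product of $L^2$ and is conjugate linear in the second entry.

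Finite complex measures on $\rd$ form a Banach algebra under convolution, with the total variation
norm $\|\mu\|$. This algebra contains $L^1$ isometrically. We put
$\hat\mu(\xi)=\int e^{-2\pi i y\cdot\xi}\,d\mu(y)$, and recall that
$\nm{\mu*F}{L^p}\le\|\mu\|\,\nm{F}{L^p}$ for $1\le p\le\infty$.

The short-time Fourier transform of $f\in\cS'$ with window $g\in\cS\setminus\{0\}$ is
$V_gf(x,\omega)=\ip{f}{M_\omega T_xg}$. For $f\in L^2$, Parseval's formula gives
\begin{equation}\label{stft}
V_gf(x,\omega)=\int_{\rd}\hat f(\omega+\xi)\,\overline{\hat g(\xi)}\,e^{2\pi i x\cdot\xi}\,d\xi .
\end{equation}

\subsection{Modulation spaces}
\begin{deft}
For $1\le p,q\le\infty$, the space $\M{p,q}$ consists of all $f\in\cS'(\rd)$ such that
$$
\nm{f}{\M{p,q}}=\Bigl\|\,\omega\mapsto\nm{V_gf(\cdot,\omega)}{L^p}\Bigr\|_{L^q}<\infty .
$$
We abbreviate $\M{p,p}$ to $\M{p}$.
\end{deft}

These are Banach spaces, and changing the window gives an equivalent norm
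\cite[Ch.~11]{Gr01}. We therefore \emph{fix $g$ with $\hat g$ supported in the unit ball}.

To give a meaning to $H_\sigma f$ for $f\notin L^2$ we use the following standard facts
\cite[Chs.~11, 12]{Gr01}: the inclusions $\cS\subset\M{1}\subset L^2$ are continuous and dense,
$\M{\infty}$ is the dual of $\M{1}$, and $\M{p,q}\subset\M{\infty}$. If $H_{\bar\sigma}$ is bounded
on $\M{1}$, then
\begin{equation}\label{dual}
\ip{H_\sigma f}{\varphi}=\ip{f}{H_{\bar\sigma}\varphi},\qquad f\in\M{\infty},\ \varphi\in\M{1},
\end{equation}
defines the unique weak$^*$ continuous extension of $H_\sigma$ from $L^2$ to $\M{\infty}$. This is
how $H_\sigma$ acts on $\M{p,q}$, including when $p$ or $q$ is infinite.

\section{An Abstract Multiplier Lemma}

The following is a form of the sufficient condition $\sigma\in\wam$ of \cite{FN,BGOR}. With our
choice of window it comes down to Fubini's theorem.

\begin{lemma}\label{local}
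Suppose that for each $\omega\in\rd$ there is a measure $\mu_\omega$ with $\|\mu_\omega\|\le C$ and
$$
\sigma(\omega+\xi)=\hat\mu_\omega(\xi)\qquad\text{for }|\xi|\le1 .
$$
Then $\nm{H_\sigma f}{\M{p,q}}\le C\nm{f}{\M{p,q}}$ for all $f\in\M{p,q}$ and $1\le p,q\le\infty$.
\end{lemma}

\begin{proof}
Let $f\in L^2$. Apply \eqref{stft} to $H_\sigma f$, replace $\sigma(\omega+\xi)$ by
$\hat\mu_\omega(\xi)$ on the support of $\hat g$, and exchange the integrals. This gives
\begin{equation}\label{conv}
V_g(H_\sigma f)(x,\omega)=\int_{\rd}V_gf(x-y,\omega)\,d\mu_\omega(y).
\end{equation}
Hence $\nm{V_g(H_\sigma f)(\cdot,\omega)}{L^p}\le C\nm{V_gf(\cdot,\omega)}{L^p}$ for every $\omega$,
and we take the $L^q$-norm in $\omega$.

It remains to check \eqref{conv} for $f\in\M{\infty}$. The symbol $\bar\sigma$ also satisfies the
hypothesis, so $H_{\bar\sigma}$ is bounded on $\M{1}\subset L^2$ by what was just proved, and
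\eqref{dual} applies. The validity of \eqref{conv} on $L^2$ means that
$$
H_{\bar\sigma}M_\omega T_xg=\int_{\rd}M_\omega T_{x-y}\,g\;d\overline{\mu_\omega}(y).
$$
The integrand is continuous with values in $\M{1}$ and has constant norm, so the integral converges
in $\M{1}$. Pairing it with $f\in\M{\infty}$ gives \eqref{conv}.
\end{proof}

\section{Unimodular Functions as Fourier Multipliers}

\subsection{The Phase on a Unit Ball}

\begin{lemma}\label{phase}
Let $\alpha\in[0,2]$. There is a constant $K=K(d,\alpha)$ such that for each $\omega\in\rd$ one can
find $v_\omega\in\rd$ and $k_\omega\in L^1$ with $\nm{k_\omega}{L^1}\le K$ and
\begin{equation}\label{key}
|\omega+\xi|^\alpha=|\omega|^\alpha+2\pi\,v_\omega\cdot\xi+\hat k_\omega(\xi)
\qquad\text{for }|\xi|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $h\in\cS$ with $\hat h=1$ on the unit ball. For $\alpha=0$ take $v_\omega=0$, $k_\omega=0$. For
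$\alpha=2$ take $v_\omega=\omega/\pi$, $k_\omega=-\Delta h/(4\pi^2)$.

Let $0<\alpha<2$, so that $\int\min(1,|y|^2)\,|y|^{-d-\alpha}\,dy<\infty$. Then the integral in
\eqref{levy} converges. As a function of $\xi\ne0$ it is positive, radial and homogeneous of degree
$\alpha$, which proves \eqref{levy} for a suitable $c_{d,\alpha}>0$. Set
\begin{equation}\label{R}
R_y(x)=h(x)-h(x+y)+\one\,y\cdot\nabla h(x).
\end{equation}
For $|y|>1$ we have $\nm{R_y}{L^1}\le2\nm{h}{L^1}$, while for $|y|\le1$ Taylor's formula reads
$R_y(x)=-\int_0^1(1-s)(y\cdot\nabla)^2h(x+sy)\,ds$. Thus $\nm{R_y}{L^1}\le C_h\min(1,|y|^2)$, and
the function
$$
k_\omega=\int_{\rd}e^{2\pi i\omega\cdot y}\,R_y\,d\nu(y)
\quad\text{satisfies}\quad
\nm{k_\omega}{L^1}\le\int_{\rd}\nm{R_y}{L^1}\,d\nu(y)=:K<\infty .
$$
For $|\xi|\le1$, Fubini's theorem gives
$$
\hat k_\omega(\xi)=\int_{\rd}e^{2\pi i\omega\cdot y}
\Bigl(1-e^{2\pi i\xi\cdot y}+2\pi i\,\one\,\xi\cdot y\Bigr)\,d\nu(y).
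$$
The imaginary part of the integrand is odd in $y$ and integrates to zero. The real part is
$$
\cos 2\pi\omega\cdot y-\cos 2\pi(\omega+\xi)\cdot y-2\pi\,\one\,(\xi\cdot y)\sin 2\pi\omega\cdot y .
$$
By \eqref{levy}, its integral is $|\omega+\xi|^\alpha-|\omega|^\alpha-2\pi\,v_\omega\cdot\xi$, where
$$
v_\omega=\int_{|y|\le1}y\,\sin(2\pi\omega\cdot y)\,d\nu(y)\in\rd .
$$
This last integral converges because its integrand is at most $2\pi|\omega||y|^2$ in length.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
With $v_\omega$ and $k_\omega$ from Lemma~\ref{phase}, and with $k_\omega^{*0}=\delta_0$, define
\begin{equation}\label{mu}
\mu_{\omega,t}=e^{it|\omega|^\alpha}\,\delta_{-tv_\omega}*\sum_{n=0}^\infty\frac{(it)^n}{n!}\,k_\omega^{*n}.
\end{equation}
Then $\|\mu_{\omega,t}\|\le e^{K|t|}$, and for $|\xi|\le1$ we obtain from \eqref{key}
$$
\hat\mu_{\omega,t}(\xi)=e^{it|\omega|^\alpha}\,e^{2\pi i t\,v_\omega\cdot\xi}\,e^{it\hat k_\omega(\xi)}
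=e^{it|\omega+\xi|^\alpha}.
$$
By Lemma~\ref{local}, $\nm{H_{\sigma_t}f}{\M{p,q}}\le e^{K|t|}\nm{f}{\M{p,q}}$.
\end{proof}

\begin{rem}
The closure of $\cS$ in $\M{p,q}$, which is sometimes taken as the definition of the modulation
space, is preserved as well. Indeed, $H_{\sigma_t}$ maps $\cS$ into $\M{1}$, and $\M{1}$ is contained
in that closure.
\end{rem}

\subsection{Further results}
The proof used only the symmetry of $\nu$ and the integrability of $\min(1,|y|^2)$. It therefore
gives a more general statement.

\begin{cor}
Let $a\in\R$, let $Q$ be a real symmetric matrix, and let $\nu$ be a symmetric positive measure on
$\rd\setminus\{0\}$ with $\int\min(1,|y|^2)\,d\nu(y)<\infty$. Put
$$
\psi(\xi)=a+\xi\cdot Q\xi+\int\bigl(1-\cos2\pi y\cdot\xi\bigr)\,d\nu(y).
$$
Then $H_{e^{it\psi}}$ is bounded on $\M{p,q}$ for all $t\in\R$ and $1\le p,q\le\infty$.
\end{cor}

\begin{proof}
Treat the three terms as in the cases $\alpha=0$, $\alpha=2$ and $0<\alpha<2$ of Lemma~\ref{phase}.
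For the second term take $v_\omega=Q\omega/\pi$ and $\hat k_\omega(\xi)=(\xi\cdot Q\xi)\hat h(\xi)$.
Add the three expansions and exponentiate as in \eqref{mu}.
\end{proof}

This covers the characteristic exponent of every symmetric L\'evy process \cite{Sato}. An example is
$\int_{|\theta|=1}|\theta\cdot\xi|^\alpha\,dm(\theta)$, where $0<\alpha\le2$ and $m$ is any finite
positive measure on the sphere.

For the phase $|\xi|^\alpha$, homogeneity improves the bound $e^{K|t|}$ to a polynomial one.

\begin{cor}\label{growth}
If $0<\alpha\le2$ and $1\le p,q\le\infty$, then
$$
\nm{H_{\sigma_t}f}{\M{p,q}}\le C(d,\alpha)\,(1+|t|)^{d/\alpha}\,\nm{f}{\M{p,q}}.
$$
\end{cor}

\begin{proof}
We may assume $\lambda=|t|^{1/\alpha}\ge1$. We have $\sigma_t(\xi)=\sigma_{\pm1}(\lambda\xi)$, and
dilating or modulating a measure preserves its total variation. Hence, on any ball of radius
$1/\lambda$, $\sigma_t$ agrees with the Fourier transform of a measure of norm at most $e^K$.

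Choose $\phi\in\cS$ with $\hat\phi$ supported in the unit ball, and a lattice $\Lambda$, such that
$\sum_{n\in\Lambda}\hat\phi(\xi-n)=1$. On a given unit ball, $\sigma_t$ is the sum of $O(\lambda^d)$
of the functions $\hat\phi(\lambda\xi-n)\sigma_t(\xi)$. Each is the Fourier transform of a measure of
norm at most $e^K\nm{\phi}{L^1}$, so Lemma~\ref{local} applies with $C=O(\lambda^d)$.
\end{proof}

For $\alpha=2$ this is the rate $(1+t^2)^{d/4}$ found in \cite{BGOR} by a Gaussian computation. We do
not claim that the exponent is optimal for $\alpha<2$.

\section{Applications to Some Cauchy Problems}

The two results of this section are from \cite{BGOR}; the first is also in \cite{WZG}. In both,
$1\le p,q\le\infty$ and $t\ge0$.

\subsection{The Schr\"odinger equation}
The problem $iu_t=\Delta_xu$, $u(\cdot,0)=f$, is solved by the multiplier $e^{4\pi^2it|\xi|^2}$.
Corollary~\ref{growth} with $\alpha=2$ gives the following.

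\begin{cor}
The solution satisfies $\nm{u(\cdot,t)}{\M{p,q}}\le C(1+t)^{d/2}\nm{f}{\M{p,q}}$.
\end{cor}

\subsection{The Wave Equation}
The problem $u_{tt}=\Delta_xu$, $u(\cdot,0)=f_0$, $u_t(\cdot,0)=f_1$, is solved by
$u(\cdot,t)=H_{a_t}f_0+H_{b_t}f_1$, where
$$
a_t(\xi)=\cos2\pi t|\xi|,\qquad
b_t(\xi)=\frac{\sin2\pi t|\xi|}{2\pi|\xi|}=\int_0^ta_s(\xi)\,ds .
$$

\begin{cor}
With $K=K(d,1)$, the solution satisfies
$$
\nm{u(\cdot,t)}{\M{p,q}}\le e^{2\pi Kt}\bigl(\nm{f_0}{\M{p,q}}+t\,\nm{f_1}{\M{p,q}}\bigr).
$$
\end{cor}

\begin{proof}
Take $\alpha=1$ in \eqref{mu}. The symbol $a_s$ satisfies the hypothesis of Lemma~\ref{local} with
the measures $\frac12(\mu_{\omega,2\pi s}+\mu_{\omega,-2\pi s})$, whose norms are at most
$e^{2\pi Kt}$ for $0\le s\le t$. For fixed $\omega$ these measures are weakly continuous in $s$.
Integrating them over $[0,t]$ gives measures for $b_t$ of norm at most $te^{2\pi Kt}$.
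\end{proof}

\begin{thebibliography}{99}

\bibitem{BGOR}
\'A.~B\'enyi, K.~Gr\"ochenig, K.~A.~Okoudjou, and L.~G.~Rogers,
Unimodular Fourier multipliers for modulation spaces,
J.\ Funct.\ Anal.\ {\bf 246} (2007), 366--384; arXiv:math/0609097.

\bibitem{CT}
F.~Concetti and J.~Toft,
Schatten--von Neumann properties for Fourier integral operators with non-smooth symbols, I,
Ark.\ Mat.\ {\bf 47} (2009), 295--312.

\bibitem{Fei83}
H.~G.~Feichtinger,
Modulation spaces on locally compact Abelian groups,
Technical Report, University of Vienna, 1983.

\bibitem{FN}
H.~G.~Feichtinger and G.~Narimani,
Fourier multipliers of classical modulation spaces,
Appl.\ Comput.\ Harmon.\ Anal.\ {\bf 21} (2006), 349--359.

\bibitem{Gr01}
K.~Gr\"ochenig,
``Foundations of Time-Frequency Analysis'',
Birkh\"auser, Boston, 2001.

\bibitem{Ho60}
L.~H\"ormander,
Estimates for translation invariant operators in $L^p$ spaces,
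Acta Math.\ {\bf 104} (1960), 93--140.

\bibitem{MNRTT}
A.~Miyachi, F.~Nicola, S.~Rivetti, A.~Tabacco, and N.~Tomita,
Estimates for unimodular Fourier multipliers on modulation spaces,
Proc.\ Amer.\ Math.\ Soc.\ {\bf 137} (2009), 3869--3883.

\bibitem{NPT}
F.~Nicola, E.~Primo, and A.~Tabacco,
Highly oscillatory unimodular Fourier multipliers on modulation spaces,
J.\ Pseudo-Differ.\ Oper.\ Appl.\ {\bf 10} (2019), 359--378; arXiv:1801.06424.

\bibitem{Sato}
K.~Sato,
``L\'evy Processes and Infinitely Divisible Distributions'',
Cambridge University Press, Cambridge, 1999.

\bibitem{WZG}
B.~Wang, L.~Zhao, and B.~Guo,
Isometric decomposition operators, function spaces $E^\lambda_{p,q}$ and applications to nonlinear
evolution equations,
J.\ Funct.\ Anal.\ {\bf 233} (2006), 1--39.

\bibitem{ZG}
G.~Zhao and W.~Guo,
Unimodular multipliers on $\alpha$-modulation spaces: a revisit with new method,
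Ann.\ Funct.\ Anal.\ {\bf 12} (2021), no.~1; arXiv:1903.06929.

\end{thebibliography}
\end{document}
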